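\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,mathrsfs}
\usepackage{hyperref}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathscr{A}}
\newcommand{\cC}{\mathscr{C}}
\newcommand{\cO}{\mathscr{O}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\oK}{\overline{K}}
\newcommand{\oP}{\overline{P}}
\newcommand{\oR}{\overline{R}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Num}{Num}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Exceptional line bundles on non-minimal surfaces]{Exceptional collections of line bundles\\ on non-minimal surfaces}
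\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that on a surface of positive Kodaira dimension every exceptional collection of line bundles of maximal length descends to the minimal model, and that every Enriques surface acquires such a collection after one blowup.
Thus Enriques surfaces are exactly the minimal surfaces on which blowing up creates such a collection where there was none.
It follows that properly elliptic surfaces outside of four types have no such collection on any birational model, although all their blowups with $p_g=q=0$ satisfy Vial's numerical criterion.
\end{abstract}

\maketitle

\section{Introduction}

A theorem of Charles Vial~\cite{V} describes the complex surfaces $X$ with $p_g=q=0$ that have a numerically exceptional collection of line bundles of the maximal possible length $\rho(X)+2$.
The only exceptions are Enriques surfaces and most minimal surfaces of Kodaira dimension~1, and in these cases the obstruction disappears as soon as one point is blown up.
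This raises the question whether blowing up can create an actual exceptional collection of this length.
Vial asked this for Enriques surfaces~\cite[Remark~3.12]{V}, and Yonghwa Cho~\cite{C} found an Enriques surface for which it happens.
In this paper we answer the question, for collections of line bundles, for all minimal surfaces.

Let us call an exceptional collection of $\rho(X)+2$ line bundles a \emph{maximal collection}.
Orthogonals to maximal collections are the main source of phantom and quasi-phantom categories.
They were found on some surfaces of general type~\cite{BBS,AO,GS,BBKS}, on Dolgachev surfaces of type $(2,3)$~\cite{CL}, and on rational surfaces~\cite{Kr}.
In the last case blowing up is essential: the plane blown up in ten general points carries infinitely many inequivalent phantoms of this kind~\cite{MXY}.

We show that in positive Kodaira dimension blowing up gives nothing new.
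By Theorem~\ref{theorem:descent}, \emph{every maximal collection on a surface of positive Kodaira dimension descends to a maximal collection on its minimal model}.
If the blown up points are distinct, the two collections have equivalent orthogonals (Corollary~\ref{corollary:residual}).
In particular, \emph{a surface of Kodaira dimension~$1$, minimal or not, can have a maximal collection only if its multiple fibers have multiplicities $(2,3)$, $(2,4)$, $(3,3)$, or $(2,2,2)$} (Corollary~\ref{corollary:elliptic}).
So there are infinitely many deformation types of surfaces, including simply connected ones, on which maximal collections exist numerically but are never realized by line bundles.

Kodaira dimension zero is different.
By Theorem~\ref{theorem:enriques}, \emph{the blowup of an arbitrary Enriques surface at a general point has a maximal collection}.
For a general Enriques surface this follows from Cho's example by semicontinuity, while our construction is explicit and works for any configuration of $(-2)$-curves.
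The two results together give Theorem~\ref{theorem:criterion}: \emph{a minimal surface has no maximal collection but is birational to a surface that has one if and only if it is an Enriques surface}.

The proof of the descent theorem uses the toric surface $Y$ that Hille and Perling~\cite{HP} attach to a maximal collection.
The exceptional divisors of $X$ over its minimal model give classes on $Y$, and the vanishing of cohomology restricts their intersections with the toric boundary.
We record these restrictions in the notion of a \emph{marking} (Definition~\ref{def:marking}) and prove that, with one exception, one of these classes is, up to sign, a boundary component (Theorem~\ref{theorem:marked}).
The argument contracts $(-1)$-curves on $Y$, including those that do not correspond to any contraction of $X$.
Such purely numerical contractions were used by Kuznetsov~\cite[Section~5]{Ku} and by de Thanhoffer de Volcsey and Van den Bergh~\cite{dTVdB} to classify exceptional bases.
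The additional ingredients here are that markings survive these contractions and that they produce nef classes on $Y$.

The closest earlier result we know is due to Lin and Zhang~\cite{LZ}.
To prove that a surface with a full exceptional collection of line bundles is rational, they move the centers of the blowups into very general position and descend the collection to the minimal model.
They find the required pair of line bundles by an estimate of the height of the collection, which relies on fullness.
We assume neither fullness nor any generality of the centers.
For descent results on rational surfaces see~\cite{HP,EL}.

Our results concern line bundles only, and we do not know whether the descent theorem holds for arbitrary exceptional objects.
We also do not address the existence of maximal collections on minimal surfaces of positive Kodaira dimension.

In Section~\ref{section:toric} we recall helices, augmentations, and the associated toric surface.
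In Section~\ref{section:marked} we introduce markings and study their contractions.
In Section~\ref{section:descent} we deduce the descent theorem and its corollaries.
Section~\ref{section:enriques} treats Enriques surfaces and completes the classification.

\section{Exceptional collections and toric surfaces}\label{section:toric}

All surfaces are smooth, connected, and projective over the complex numbers.
We write $\bD(X)$ for the bounded derived category of coherent sheaves on $X$, $\Num(X)$ for the lattice of divisors modulo numerical equivalence, and $\rho(X)$ for its rank.
Line bundles are written additively.
A line bundle is {\sf acyclic} if all its cohomology groups vanish.

\subsection{Helices}

A line bundle on $X$ is exceptional if and only if $p_g(X)=q(X)=0$.
In this case a sequence $(L_1,\dots,L_N)$ of line bundles is exceptional if and only if $L_i-L_j$ is acyclic for all $i<j$.

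\begin{definition}
A {\sf maximal collection} on $X$ is an exceptional collection of line bundles $(L_1,\dots,L_N)$ with $N=\rho(X)+2$.
Its {\sf helix} is the sequence $(L_i)_{i\in\ZZ}$ defined by $L_{i+N}=L_i-K_X$.
Its {\sf residual category} $\cA$ is defined by the semiorthogonal decomposition $\bD(X)=\langle L_1,\dots,L_N,\cA\rangle$.
\end{definition}

By Serre duality,
\begin{equation}\label{eq:acyclic}
L_i-L_j\quad\text{is acyclic for all $i<j<i+N$.}
\end{equation}
Thus any $N$ consecutive terms of the helix form a maximal collection.
We call two maximal collections {\sf equivalent} if their helices differ by a shift of indices and a twist by a line bundle.
Their residual categories are then equivalent, because $\bD(X)=\langle L_2,\dots,L_N,\cA,L_{N+1}\rangle$ and one can mutate $\cA$ through $L_{N+1}$.

\subsection{The associated toric surface}

Let $Y$ be a toric surface.
We denote its boundary components, in their cyclic order, by $P_i$, $i\in\ZZ/N\ZZ$, and set
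\begin{equation*}
K:=P_1+\dots+P_N=-K_Y.
\end{equation*}
A {\sf segment} is a sum of $r$ consecutive boundary components, where $1\le r\le N-1$.
Every segment $P$ satisfies $P\cdot(K-P)=2$, that is,
\begin{equation}\label{eq:segment}
P^2=K\cdot P-2.
\end{equation}
We use the following standard facts~\cite{F}.
Every effective class on $Y$ is a nonnegative combination of the $P_i$.
One has $K^2=12-N$.
If $N=4$, then $Y$ is a Hirzebruch surface, so some $P_i$ has square~$0$.
If $N\ge5$, then some $P_i$ is a $(-1)$-curve.

The next proposition is due to Hille and Perling~\cite{HP} for rational surfaces; see~\cite{P} and~\cite[Section~4]{Ku} for generalizations.
We include a proof in the form we need.
Note that our sign is opposite to the usual one, so that $K_X$ corresponds to the \emph{anti}canonical class of $Y$.

\begin{proposition}\label{proposition:toric}
Let $(L_i)$ be the helix of a maximal collection on $X$.
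There is a toric surface $Y$ with $N$ boundary components and an isometry $\Num(X)\cong\Pic(Y)$ that takes $L_i-L_{i+1}$ to $P_i$.
It takes $K_X$ to $K$ and the classes in~\eqref{eq:acyclic} to the segments.
\end{proposition}

\begin{proof}
Set $P_i:=L_i-L_{i+1}\in\Num(X)$ and $a_i:=P_i^2$.
By Riemann--Roch each class $P$ in~\eqref{eq:acyclic} satisfies $P^2=K_X\cdot P-2$.
Hence $(L_i-L_j)\cdot(L_j-L_k)=1$ for $i<j<k<i+N$.
It follows that for distinct $i,j\in\ZZ/N\ZZ$ the product $P_i\cdot P_j$ is $1$ if $i$ and $j$ are adjacent and $0$ otherwise.

The coefficients of any rational relation $\sum c_iP_i=0$ therefore form an $N$-periodic solution of the recursion
\begin{equation}\label{eq:recursion}
c_{i-1}+a_ic_i+c_{i+1}=0.
\end{equation}
The space of relations has dimension at least $N-\rho(X)=2$, and the space of all solutions has dimension~2.
So the $P_i$ span $\Num(X)\otimes\QQ$ and all solutions are periodic.
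Let $v_i\in\ZZ^2$ be the solution with $v_0=(1,0)$ and $v_1=(0,1)$.
It is periodic and $\det(v_i,v_{i+1})=1$ for all $i$, so in one period it winds $w\ge1$ times around the origin.

Let $c_i$ be the values on the $v_i$ of a linear function that vanishes on none of them.
There are exactly $w$ maximal cyclic intervals $[p,q]$ on which $c_i>0$.
For each of them~\eqref{eq:recursion} gives
\begin{equation*}
(c_pP_p+\dots+c_qP_q)^2=-c_{p-1}c_p-c_qc_{q+1}>0,
\end{equation*}
and these $w$ classes are pairwise orthogonal.
By the Hodge index theorem $w=1$.
Thus the $v_i$ generate the fan of a toric surface $Y$ whose boundary has the intersection matrix $(P_i\cdot P_j)$.
We obtain an isometric embedding $\Pic(Y)\to\Num(X)$ of lattices of the same rank.
It is surjective because $\Pic(Y)$ is unimodular.
\end{proof}

\subsection{Augmentations}

Let $\sigma\colon X\to X'$ be the blowup of a point, with exceptional curve $E$.
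If $(M_1,\dots,M_{N-1})$ is a maximal collection on $X'$, its {\sf augmentation}~\cite{HP} is the sequence
\begin{equation*}
(\sigma^*M_1,\ \sigma^*M_1+E,\ \sigma^*M_2,\ \dots,\ \sigma^*M_{N-1}).
\end{equation*}
The following lemma is well known.

\begin{lemma}\label{lemma:augmentation}
The augmentation is a maximal collection on $X$, and its residual category is equivalent to that of $(M_1,\dots,M_{N-1})$.
Conversely, if the helix of a maximal collection on $X$ satisfies $L_{i+1}=L_i+E$ for some $i$, then the collection is equivalent to an augmentation.
\end{lemma}

\begin{proof}
The augmentation is exceptional because $R\sigma_*\cO_X(E)\cong R\sigma_*\cO_X\cong\cO_{X'}$ and $-E$ is acyclic.
It generates the same subcategory as $\cO_E(-1)$ and the $\sigma^*M_j$.
So the claim about residual categories follows from Orlov's decomposition $\bD(X)=\langle\cO_E(-1),\sigma^*\bD(X')\rangle$, see~\cite{O}.

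For the converse we may assume $L_1=0$ and $L_2=E$.
Then $P_1=-E$, and for $3\le j\le N$ we have $L_j\cdot E=(P_1+\dots+P_{j-1})\cdot P_1=0$.
Hence $L_1,L_3,\dots,L_N$ are pullbacks of line bundles on $X'$, and these form a maximal collection.
\end{proof}

\section{Marked toric surfaces}\label{section:marked}

\subsection{Definition and the main example}

Let $Y$ be a toric surface.
The set of all $v\in\Pic(Y)\otimes\RR$ with $v^2\ge0$ is the union of two opposite closed convex cones.
If $\cC$ is one of them, the Hodge index theorem gives the following.
\begin{equation}\label{eq:hodge}
\parbox{0.82\textwidth}{For nonzero $v,w\in\cC$ one has $v\cdot w\ge0$, and if $v\cdot w=0$ then $v$ and $w$ are isotropic and are positive multiples of each other.}
\end{equation}

Let $E_1,\dots,E_n\in\Pic(Y)$ be classes with $E_a\cdot E_b=-\delta_{ab}$ and $K\cdot E_a=-1$.
Any class $P$ can be written uniquely as
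\begin{equation}\label{eq:decomposition}
P=\oP-\sum_{a=1}^n m_aE_a,\qquad m_a=P\cdot E_a,
\end{equation}
where $\oP\in\Pic(Y)$ is orthogonal to all $E_a$.
In particular, $K=\oK+\sum E_a$.
We say that $P$ is {\sf positive} if $m_a>0$ for at least one $a$.

\begin{definition}\label{def:marking}
A {\sf marking} of $Y$ is a choice of a cone $\cC$ and classes $E_1,\dots,E_n$ as above such that
\begin{enumerate}
\item $\oK\in\cC$, and
\item $\oP\in\cC$ for every positive segment $P$.
\end{enumerate}
\end{definition}

Markings come from the following situation.
Let $S$ be a surface with nef canonical class and let $\pi\colon X\to S$ be a composition of $n$ blowups of points, possibly infinitely near.
Let $E_1,\dots,E_n$ be the total transforms on $X$ of the exceptional curves.
They are effective divisors, $E_a\cdot E_b=-\delta_{ab}$, and
\begin{equation*}
\Pic(X)=\pi^*\Pic(S)\oplus\ZZ E_1\oplus\dots\oplus\ZZ E_n,\qquad K_X=\pi^*K_S+\sum E_a.
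\end{equation*}
By Riemann--Roch,
\begin{equation}\label{eq:rr}
\chi\Big(\pi^*B-\sum m_aE_a\Big)=\chi(B)-\sum\frac{m_a(m_a+1)}2.
\end{equation}
Note that each term of the last sum is nonnegative, and vanishes only for $m_a\in\{0,-1\}$.

\begin{lemma}\label{lemma:effective}
Assume $p_g(S)=q(S)=0$.
If $P=\pi^*B-\sum m_aE_a$ is acyclic and $m_a>0$ for some $a$, then $B$ is effective \textup{(}possibly zero\textup{)} and $B^2\ge0$.
\end{lemma}

\begin{proof}
Set $P':=P+\sum_{m_a>0}m_aE_a$.
Since $P'-P$ is effective, Serre duality gives $h^2(P')\le h^2(P)=0$.
By~\eqref{eq:rr} we have $\chi(P')>\chi(P)=0$.
So $P'$ is effective, and so is its pushforward $B$.
Formula~\eqref{eq:rr} also gives $\chi(B)\ge1$, which means $B^2\ge K_S\cdot B$.
The right side is nonnegative since $K_S$ is nef.
\end{proof}

\begin{corollary}\label{corollary:marking}
Let $Y$ be the toric surface associated with a maximal collection on $X$.
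The classes $E_1,\dots,E_n$ and the cone $\cC$ that contains the ample classes of $X$ form a marking of $Y$ with $\oK=\pi^*K_S$.
\end{corollary}

\begin{proof}
Condition~(1) holds since $K_S$ is nef.
Condition~(2) follows from~\eqref{eq:acyclic} and Lemma~\ref{lemma:effective}.
\end{proof}

In the rest of this section we forget about $X$, and the words effective, nef, and ample refer to $Y$.
Our goal is the following theorem.

\begin{theorem}\label{theorem:marked}
Let $Y$ be a marked toric surface.
Assume that either $n\ge2$, or $n=1$ and $\oK\ne0$.
Then one of the boundary components of $Y$ has class $-E_a$ for some $a$.
\end{theorem}

\subsection{Nef classes}

For a class $P$ written as in~\eqref{eq:decomposition} we define its {\sf truncation} by
\begin{equation*}
P^\circ:=\oP-\sum_{m_a>0}m_aE_a,\qquad\text{so that}\qquad P=P^\circ+\sum_{m_a<0}|m_a|E_a.
\end{equation*}

\begin{lemma}\label{lemma:truncation}
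If $P$ is a positive segment, then either $P^\circ\in\cC$, or $P^\circ=\oP-E_a$ for some $a$ and $\oP^2=\oK\cdot\oP=0$.
\end{lemma}

\begin{proof}
We know that $\oP\in\cC$.
If $(P^\circ)^2\ge0$, then $P^\circ\cdot\oP=\oP^2>(P^\circ)^2\ge0$, hence $P^\circ\in\cC$.

Assume $(P^\circ)^2<0$.
By~\eqref{eq:segment} we have
\begin{equation*}
(P^\circ)^2=\oK\cdot\oP+\sum_{m_a>0}m_a+\sum_{m_a<0}m_a(m_a+1)-2.
\end{equation*}
On the right side the first and the third terms are nonnegative and the second is at least~1.
Therefore $\oK\cdot\oP=0$, the second term equals~1, and $(P^\circ)^2=-1$.
So $P^\circ=\oP-E_a$ and $\oP^2=0$.
\end{proof}

The next proposition is the main step.

\begin{proposition}\label{proposition:nef}
Assume that $Y$ has a boundary component $P$ such that $P^2\ge-1$ and $P\cdot E_a<0$ for some $a$.
Then one of the boundary components has class $-E_b$ for some $b$.
\end{proposition}

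\begin{proof}
Set $Q:=P^\circ$ and write $P=Q+\sum_{a\in T}c_aE_a$, where $T\ne\varnothing$ and $c_a>0$.
Then
\begin{equation*}
Q^2=P^2+\sum c_a^2\ge0,\qquad K\cdot Q=P^2+2+\sum c_a>0.
\end{equation*}
We have $Q\in\cC$.
If $P$ is positive, this follows from Lemma~\ref{lemma:truncation}.
Otherwise $Q=\oP$, and it follows from $\oK\cdot Q=K\cdot Q>0$.
Note also that $Q\cdot E_a\ge0$ for all $a$, and that the set
\begin{equation*}
I:=\{a\mid Q\cdot E_a=0\}
\end{equation*}
contains $T$.

\emph{Step 1.}
Let $R$ be a boundary component with $R\cdot E_a>0$ for some $a\in I$.
We claim that $Q\cdot R\ge0$, and that in the case of equality
\begin{equation}\label{eq:orthogonal}
R=-E_a+\sum_{b\in I}d_bE_b\qquad\text{with integers $d_b\ge0$.}
\end{equation}
Write $R=R^\circ+\sum d_bE_b$ with $d_b\ge0$.
The terms $d_b\,Q\cdot E_b$ are nonnegative, so it is enough to show that either $Q\cdot R^\circ>0$ or $R^\circ=-E_a$.
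We apply Lemma~\ref{lemma:truncation} to $R$.
If $R^\circ\in\cC$, then $Q\cdot R^\circ>0$ by~\eqref{eq:hodge}, because $R^\circ\cdot E_a>0=Q\cdot E_a$.
Otherwise $R^\circ=\oR-E_a$, where $\oR\in\cC$ and $K\cdot\oR=0$.
If $\oR\ne0$, it is not proportional to $Q$ since $K\cdot Q>0$, and so $Q\cdot R^\circ=Q\cdot\oR>0$ by~\eqref{eq:hodge}.

\emph{Step 2.}
The class $Q$ is nef.
Indeed, $Q\cdot P=Q^2\ge0$.
For any other boundary component $R$ we have $P\cdot R\ge0$ and
\begin{equation*}
Q\cdot R=P\cdot R-\sum_{a\in T}c_a\,R\cdot E_a.
\end{equation*}
This is nonnegative if $R\cdot E_a\le0$ for all $a\in T$.
Otherwise it is nonnegative by Step~1.

\emph{Step 3.}
For each $a\in I$ the class $-E_a$ is effective on $Y$.
Indeed, $\chi(Y,-E_a)=1$ by Riemann--Roch.
Moreover, $h^2(Y,-E_a)=h^0(Y,E_a-K)=0$, since $Q$ is nef and $Q\cdot(E_a-K)<0$.

Let $H$ be ample on $Y$ and choose $a\in I$ for which the positive number $H\cdot(-E_a)$ is the smallest.
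Represent $-E_a$ by an effective divisor supported on the boundary.
Its square is negative, so it has a component $R$ with $R\cdot E_a>0$.
Since $Q$ is nef and $Q\cdot E_a=0$, we have $Q\cdot R=0$, so~\eqref{eq:orthogonal} holds.
If some $d_b$ were nonzero, the choice of $a$ would give $H\cdot R\le0$.
Therefore $R=-E_a$.
\end{proof}

\subsection{Contractions}

Let $P$ be a boundary component with $P^2=-1$ and let $Y\to Y'$ be its contraction.
The surface $Y'$ is toric.
We identify $\Pic(Y')$ with $P^\perp\subset\Pic(Y)$, so that the pushforward becomes the orthogonal projection
\begin{equation}\label{eq:projection}
v\mapsto v':=v+(v\cdot P)P.
\end{equation}
It takes $K$ to $K'=K+P=-K_{Y'}$.
It also takes $\cC$ into the cone $\cC':=\cC\cap P^\perp$, since it does not decrease squares and preserves products with the vectors of $\cC'$.
Every segment of $Y'$ has the form $R'$, where $R$ is a segment of $Y$ that neither begins nor ends with $P$; in particular $R\cdot P\ge0$.
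Finally, the strict transform of a boundary component of $Y'$ of class $D$ has class $D$ or $D-P$.

\begin{lemma}\label{lemma:weak}
If $Y$ is a marked toric surface with $n\ge1$, then it has a boundary component $P$ such that $P=\oP-E_a$ for some $a$ and $\oP^2=\oK\cdot\oP=0$.
\end{lemma}

\begin{proof}
We use induction on $N$.
Note that $N\ge4$, since $\Pic(Y)$ contains a class of negative square, and that a component of class $-E_a$ has the required form.

Let $N=4$.
Then $n=1$, the lattice $E_1^\perp$ is positive definite of rank one, and $\oK^2=K^2+1=9$.
Let $P=\oP-mE_1$ be a boundary component with $P^2=0$.
Then $\oP^2=m^2$, and $m\ne0$ since $P\ne0$.
If $m>0$, then $\oP\in\cC$, so $\oK\cdot\oP=3m$ and $K\cdot P=4m$, whereas $K\cdot P=2$ by~\eqref{eq:segment}.
Hence $m<0$ and Proposition~\ref{proposition:nef} applies.

Let $N\ge5$ and let $P=\oP-\sum m_aE_a$ be a boundary component with $P^2=-1$.
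If some $m_a$ is negative, Proposition~\ref{proposition:nef} applies.
If all $m_a$ are nonnegative and $P$ is positive, then $P=P^\circ$ has the required form by Lemma~\ref{lemma:truncation}.

It remains to consider the case when $P$ is orthogonal to all $E_a$.
Let $Y'$ be the contraction of $P$.
The projection~\eqref{eq:projection} preserves products with the $E_a$ and commutes with $v\mapsto\overline{v}$.
So $(\cC',E_1,\dots,E_n)$ is a marking of $Y'$.
Moreover, $\oK\cdot P=K\cdot P=1$, hence
\begin{equation*}
\big(\overline{K'}\big)^2=(\oK+P)^2=\oK^2+1>0.
\end{equation*}
An isotropic vector orthogonal to $\overline{K'}$ is therefore zero, and by the induction hypothesis $Y'$ has a boundary component of class $-E_a$.
Its strict transform has class $-E_a$ or $-P-E_a$.
The second class is positive and $-P\notin\cC$, so it is excluded by Definition~\ref{def:marking}(2).
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{theorem:marked}}]
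We use induction on $n$.
By Lemma~\ref{lemma:weak}, after renumbering the $E_a$ we have a boundary component
\begin{equation*}
P=F-E_n,\qquad F=\oP\in\cC,\qquad F^2=\oK\cdot F=0.
\end{equation*}
If $F=0$ we are done, so assume $F\ne0$.
By~\eqref{eq:hodge} the class $\oK$ is a nonnegative multiple of $F$.
Let $Y'$ be the contraction of $P$.
Then
\begin{equation}\label{eq:new-k}
K'=(\oK+F)+E_1+\dots+E_{n-1}.
\end{equation}

Let $n=1$, so that $\oK$ is a positive multiple of $F$.
Then $K'^2=0$, hence $Y'$ has twelve boundary components and contains a $(-1)$-curve $C$.
We get $1=K'\cdot C=\oK\cdot C+F\cdot C$.
This is impossible, because the two summands are integers, and each is a positive multiple of the other.

Let $n\ge2$.
We claim that $(\cC',E_1,\dots,E_{n-1})$ is a marking of $Y'$.
Condition~(1) follows from~\eqref{eq:new-k}.
To check condition~(2), let $R=\oR-\sum m_aE_a$ be a segment of $Y$ such that $\eta:=R\cdot P\ge0$ and $m_a>0$ for some $a<n$.
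The component of $R'$ orthogonal to $E_1,\dots,E_{n-1}$ is
\begin{equation*}
B=\oR-m_nE_n+\eta P,
\end{equation*}
and we have to show that $B\in\cC$.
Since $R$ is positive, $\oR\in\cC$.
So the number $k:=\oR\cdot F$ is nonnegative, and $\eta=k-m_n$.
By~\eqref{eq:segment},
\begin{equation*}
\oR^2=\oK\cdot\oR-2+\sum_{a=1}^n m_a(m_a+1)\ge m_n(m_n+1),
\end{equation*}
and therefore
\begin{equation*}
B^2=\oR^2-m_n^2+\eta^2\ge m_n+\eta^2=k+\eta(\eta-1)\ge0.
\end{equation*}
If $k>0$, then $B\cdot F=k>0$, hence $B\in\cC$.
If $k=0$, then $m_n=-\eta$, hence $B=\oR+\eta F\in\cC$.
This proves the claim.

Since $\oK+F\ne0$, the induction hypothesis gives a boundary component of $Y'$ of class $-E_a$ with $a<n$.
Its strict transform has class $-E_a$ or $-F-E_a+E_n$.
The second class is positive and $-F\notin\cC$, so it is again excluded by Definition~\ref{def:marking}(2).
\end{proof}

\begin{corollary}\label{corollary:contract-all}
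Let $Y$ be a marked toric surface with $\oK\ne0$.
Then exactly $n$ of the boundary components satisfy $\oP_i=0$, and all of these are positive.
The other classes $\oP_i$, in their cyclic order, are the boundary components of a toric surface with Picard lattice $\langle E_1,\dots,E_n\rangle^\perp$ and anticanonical class $\oK$.
\end{corollary}

\begin{proof}
For $n=0$ there is nothing to prove.
Otherwise, by Theorem~\ref{theorem:marked} we may assume that $-E_n$ is a boundary component, and it is positive.
We contract it.
The projection~\eqref{eq:projection} just deletes the term with $E_n$ from~\eqref{eq:decomposition}.
So $(\cC',E_1,\dots,E_{n-1})$ is a marking of $Y'$, for which $\oK$ and the remaining classes $\oP_i$ are unchanged, and $P_i$ is positive whenever $P_i'$ is.
We conclude by induction on $n$.
\end{proof}

\section{Descent to the minimal model}\label{section:descent}

In this section $X$ is a surface of nonnegative Kodaira dimension, $\pi\colon X\to S$ is the morphism to its minimal model, and $E_1,\dots,E_n$ are the total transforms of the exceptional curves.
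We write $\pi_*\colon\Pic(X)\to\Pic(S)$ for the pushforward of divisor classes.
Recall that $K_S$ is nef, and that if $p_g=q=0$, then $K_S$ is numerically trivial exactly when $S$ is an Enriques surface.

\subsection{The descent theorem}

\begin{theorem}\label{theorem:descent}
Assume $X$ has positive Kodaira dimension, and let $(L_i)$ be the helix of a maximal collection on $X$.
Then the sequence $(\pi_*L_i)$, with consecutive repetitions removed, is the helix of a maximal collection on $S$.
In particular, $X$ has a maximal collection if and only if $S$ has one.
\end{theorem}

\begin{proof}
By Corollary~\ref{corollary:marking} we can apply Corollary~\ref{corollary:contract-all} to the toric surface of the collection.
Set $A_i:=\pi_*L_i$, so that $A_{i+N}=A_i-K_S$ and $\oP_i$ is the numerical class of $\pi^*(A_i-A_{i+1})$.
If $\oP_i=0$, then $P_i$ is positive, hence $A_i-A_{i+1}$ is effective by Lemma~\ref{lemma:effective}.
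Being numerically trivial, it is zero in $\Pic(S)$.
So there are exactly $n$ repetitions in each period.
Removing them, we obtain a sequence $(M_k)$ with $M_{k+N-n}=M_k-K_S$, and $N-n=\rho(S)+2$.

Let $B=M_k-M_l$ with $k<l<k+N-n$.
We have to show that $B$ is acyclic.
Its numerical class is a segment of the toric surface provided by Corollary~\ref{corollary:contract-all}, so $\chi(B)=0$ by~\eqref{eq:segment}.
On the other hand, $B=A_i-A_j$ for some $i<j<i+N$, so there is an acyclic line bundle $P=\pi^*B-\sum m_aE_a$ on $X$.
By~\eqref{eq:rr} all $m_a$ belong to $\{0,-1\}$.
Hence both
\begin{equation*}
P-\pi^*B=-\sum m_aE_a\qquad\text{and}\qquad (K_X-P)-\pi^*(K_S-B)=\sum(1+m_a)E_a
\end{equation*}
are effective.
It follows that $h^0(B)\le h^0(P)=0$ and $h^2(B)\le h^2(P)=0$, so $B$ is acyclic.

Conversely, a maximal collection on $S$ gives one on $X$ by Lemma~\ref{lemma:augmentation}.
\end{proof}

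The next form of the result includes Kodaira dimension zero.

\begin{proposition}\label{proposition:pair}
Assume $X$ is not minimal and is not the blowup of an Enriques surface at one point.
Then the helix of any maximal collection on $X$ satisfies $L_{i+1}=L_i+E_a$ for some $i$ and $a$.
\end{proposition}

\begin{proof}
By Corollary~\ref{corollary:marking} and Theorem~\ref{theorem:marked} we have $L_i-L_{i+1}=\pi^*B-E_a$ for some $i$ and $a$, with $B$ numerically trivial.
By Lemma~\ref{lemma:effective} the class $B$ is effective, hence zero.
\end{proof}

\begin{corollary}\label{corollary:residual}
Assume $\pi$ is the blowup of $n\ge1$ distinct points.
Every maximal collection on $X$ is obtained by augmentations and equivalences from a maximal collection on a surface $X_0$, where $X_0=S$ if the Kodaira dimension is positive, and $X_0$ is the blowup of $S$ at one of the points if $S$ is an Enriques surface.
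The residual categories of the two collections are equivalent.
\end{corollary}

\begin{proof}
Each $E_a$ is now a $(-1)$-curve, so we can apply Proposition~\ref{proposition:pair} and Lemma~\ref{lemma:augmentation} repeatedly.
\end{proof}

\subsection{Elliptic surfaces}

A minimal surface of Kodaira dimension~1 with $p_g=q=0$ has a unique elliptic fibration over $\PP^1$.
We call the list of multiplicities of its multiple fibers the {\sf type} of the surface and of its blowups.
By~\cite[Theorems~3.1 and~3.10]{V}, such a minimal surface has a numerically exceptional collection of line bundles of maximal length if and only if its type is one of
\begin{equation}\label{eq:types}
(2,3),\qquad(2,4),\qquad(3,3),\qquad(2,2,2),
\end{equation}
while a non-minimal surface of any type has one.
For actual collections the restriction persists.

\begin{corollary}\label{corollary:elliptic}
If a surface of Kodaira dimension~$1$, not necessarily minimal, has a maximal collection, then $p_g=q=0$ and its type is one of~\eqref{eq:types}.
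\end{corollary}

\begin{proof}
By Theorem~\ref{theorem:descent} the minimal model has a maximal collection, so Vial's theorem applies to it.
\end{proof}

\begin{remark}
The simply connected surfaces of Kodaira dimension~1 with $p_g=0$ are those of type $(m_1,m_2)$ with $m_1$ and $m_2$ coprime.
Cho and Lee~\cite{CL} constructed maximal collections, whose residual categories are phantoms, on surfaces of type $(2,3)$.
By Corollary~\ref{corollary:elliptic} this is the only simply connected type in which maximal collections occur, however many points are blown up.
\end{remark}

\section{Enriques surfaces}\label{section:enriques}

The exception in Proposition~\ref{proposition:pair} occurs for every Enriques surface.

\begin{theorem}[cf.~\cite{C}]\label{theorem:enriques}
Let $S$ be any Enriques surface.
There is a dense Zariski open subset $U\subset S$ such that the blowup of $S$ at any point of $U$ has a maximal collection.
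Its residual category has zero Hochschild homology and Grothendieck group $\ZZ/2\ZZ$.
\end{theorem}

We use the following standard facts, see~\cite[Chapter~VIII]{BHPV}.
The lattice $\Num(S)$ is the even unimodular lattice of signature $(1,9)$.
Each of its elements has two lifts to $\Pic(S)$, which differ by the 2-torsion class $K_S$.
One has $\chi(D)=1+D^2/2$.
An irreducible curve of negative square is a $(-2)$-curve, and a class of positive square can be made nef by a change of sign and reflections in such curves.
Every elliptic fibration on $S$ has double fibers, so the class of its fiber is divisible by~2.

\subsection{Divisors of small degree}

Let $u_0,u_1,\dots,u_9$ be an orthogonal basis of a rational quadratic space with $u_0^2=1$ and $u_i^2=-1$ for $i\ge1$.
The vectors $u_0\pm u_i$, $1\le i\le9$, and
\begin{equation*}
\gamma:=\tfrac12(u_0+u_1+\dots+u_9)
\end{equation*}
generate an even unimodular lattice of signature $(1,9)$.
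We identify it with $\Num(S)$ in such a way that the class $\nu:=2u_0$ is nef, and set $\deg v:=\nu\cdot v$.

If $d=\deg v$ is even, then $v^2\le d^2/4$.
If $d$ is odd, all coordinates of $v$ lie in $\frac12+\ZZ$, so $v^2\le(d^2-9)/4$.
As $v^2$ is even and $\nu^\perp$ is negative definite, for $v\ne0$ we obtain
\begin{equation}\label{eq:degrees}
v^2\le
\begin{cases}
-2,&\text{if $|\deg v|\le1$,}\\
0,&\text{if $|\deg v|\le3$,}\\
4,&\text{if $|\deg v|\le5$.}
\end{cases}
\end{equation}

\begin{lemma}\label{lemma:jets}
Let $D\in\Pic(S)$ and let $\pi\colon X\to S$ be the blowup of a general point $x$, with exceptional curve $E$.
\begin{enumerate}
\item If $D^2=0$ and $0<\deg D\le3$, then $\pi^*D-E$ is acyclic.
\item If $D^2=4$ and $0<\deg D\le5$, then $\pi^*D-2E$ is acyclic.
\end{enumerate}
\end{lemma}

\begin{proof}
First, every divisor with $h^0\ge2$ has degree at least~4.
Indeed, otherwise its moving part has square zero by~\eqref{eq:degrees}, hence is composed with an elliptic fibration.
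Half of the fiber class is then a nonzero isotropic vector of degree 0 or 1, which contradicts~\eqref{eq:degrees}.

Both line bundles in the statement have $\chi=0$.
They also have $h^2=0$, because their Serre duals have negative intersection with $\pi^*\nu$.
So we only need to show that they have no sections.
Note that $h^2(D)=0$ for the same reason, hence $h^0(D)\ge\chi(D)$.

In case~(1) we get $h^0(D)=1$, and it is enough to take $x$ outside of the unique divisor in $|D|$.

In case~(2) we have $h^0(D)\ge3$.
Let $M$ be the moving part of $|D|$.
If it were composed with a pencil, then, since $q(S)=0$, we would have $M=rG$ with $r\ge2$ and $h^0(G)\ge2$, and hence $\deg M\ge8$.
So $|M|$ defines a generically finite map, and $M$ is nef and big.
By Kawamata--Viehweg vanishing and~\eqref{eq:degrees} we have $h^0(D)=h^0(M)=1+M^2/2\le3$.
Thus $|D|$ defines a dominant rational map $S\dashrightarrow\PP^2$.
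If $x$ is not a base point of $|D|$ and this map is \'etale at $x$, then no divisor in $|D|$ is singular at $x$.
\end{proof}

We call a class $v\in\Num(S)$ a {\sf small root} if $v^2=-2$ and $\deg v\in\{0,1\}$.
If $v$ and $w$ are distinct small roots, then $(v-w)^2\le-2$ by~\eqref{eq:degrees}, that is,
\begin{equation}\label{eq:roots}
v\cdot w\ge-1.
\end{equation}

\begin{lemma}\label{lemma:roots}
Let $Z$ and $Z'$ be effective divisors whose numerical classes are small roots.
\begin{enumerate}
\item If $Z$ and $Z'$ are numerically equivalent, then $Z=Z'$.
\item If $Z\cdot Z'=-1$, then one of the classes $\pm(Z-Z')\in\Pic(S)$ is effective.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $W$ be the group of automorphisms of $\Pic(S)$ generated by the reflections $s_R(D)=D+(D\cdot R)R$ in $(-2)$-curves, and let $\Phi\subset\Pic(S)$ be the union of the $W$-orbits of these curves.

Since $Z^2<0$, there is a component $R$ of $Z$ with $Z\cdot R<0$.
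It is a $(-2)$-curve with $0\le\deg R\le\deg Z$, so its class is a small root.
If $Z$ is numerically equivalent to $R$, then $Z=R$.
Otherwise $Z\cdot R=-1$ by~\eqref{eq:roots}, and $s_R(Z)=Z-R$ is a smaller effective divisor whose class is a small root.
By induction on the sum of the multiplicities of $Z$ we get $Z\in\Phi$.
The same induction proves~(1), because any effective divisor numerically equivalent to $Z$ contains $R$.

In case~(2) we have $Z,Z'\in\Phi$.
Hence the reflection in $Z'$ belongs to $W$, and $Z-Z'=s_{Z'}(Z)\in\Phi$.
Every element of $\Phi$ is the image of a real root of the generalized Cartan matrix $(-R_a\cdot R_b)$ of some finite set of $(-2)$-curves.
The coefficients of a root are either all nonnegative or all nonpositive~\cite[\S1.3 and Proposition~3.7]{Ka}, and~(2) follows.
\end{proof}

\subsection{Construction of the collection}

The class $\gamma$ and the classes
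\begin{equation*}
\beta_i:=u_0+u_i-\gamma,\qquad1\le i\le9,
\end{equation*}
are small roots of degree~1, and $\beta_i-\beta_j=u_i-u_j$ is a small root of degree~0 for $i\ne j$.
We fix an ample class $H$ on $S$ and renumber $u_1,\dots,u_9$ so that $H\cdot\beta_1\le\dots\le H\cdot\beta_9$.
Some of these roots may be effective, so their lifts to $\Pic(S)$ have to be chosen with care.

\begin{lemma}\label{lemma:lifts}
There are lifts $\Gamma,B_1,\dots,B_9\in\Pic(S)$ of $\gamma,\beta_1,\dots,\beta_9$ such that the line bundles $\Gamma$, $-B_j$, and $B_i-B_j$ for $i<j$ are acyclic.
\end{lemma}

\begin{proof}
All these line bundles have $\chi=0$, so we need the vanishing of $h^0$ and $h^2$.
By Lemma~\ref{lemma:roots}(1) there is a lift $\Gamma$ with $h^0(\Gamma)=0$, and $h^2(\Gamma)=0$ since $\deg\Gamma>0$.

Set $\beta_0=0$ and $B_0=0$.
For $0\le i<j\le9$ no lift of $\beta_i-\beta_j$ is effective: for $i=0$ its degree is negative, and for $i>0$ it is a nonzero class with nonpositive intersection with $H$.
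It remains to choose $B_1,B_2,\dots$ successively so that
\begin{equation}\label{eq:lifts}
h^0(K_S+B_j-B_i)=0\qquad\text{for all $0\le i<j$.}
\end{equation}
Assume that $B_1,\dots,B_{j-1}$ are chosen and that~\eqref{eq:lifts} fails for both lifts $B$ and $B+K_S$ of $\beta_j$.
Then there are $i,i'<j$ and effective divisors
\begin{equation*}
Z\in|K_S+B-B_i|,\qquad Z'\in|B-B_{i'}|,
\end{equation*}
whose classes are small roots.
By Lemma~\ref{lemma:roots}(1) we have $i\ne i'$.
Hence $(Z-Z')^2=-2$, that is, $Z\cdot Z'=-1$.
Write $\{i,i'\}=\{p,q\}$ with $p<q$.
By Lemma~\ref{lemma:roots}(2) one of the classes $K_S+B_p-B_q$ and $K_S+B_q-B_p$ is effective.
But the first is a lift of $\beta_p-\beta_q$, and the second has no sections by the choice of $B_q$.
This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{theorem:enriques}}]
Let $\pi\colon X\to S$ be the blowup of a general point, with exceptional curve $E$, and let $V\in\Pic(S)$ be a lift of $\nu$.
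Omitting $\pi^*$ from the notation, we consider the thirteen line bundles
\begin{gather*}
L_1=0,\qquad L_2=-V+2E,\qquad L_3=-\Gamma,\\
L_{3+i}=-V+B_i+E\quad(1\le i\le9),\qquad L_{13}=-V-\Gamma+2E.
\end{gather*}
The table below lists all differences $L_p-L_q$ with $p<q$, together with the square and the degree of their pushforwards to $S$.
\begin{equation*}
\begin{array}{l|l|r|r}
(p,q)&L_p-L_q&\text{square}&\text{degree}\\
\hline
(1,3),\ (2,13)&\Gamma&-2&1\\
(2,3+i)&-B_i+E&-2&-1\\
(3+i,3+j)&B_i-B_j&-2&0\\
\hline
(1,3+i)&V-B_i-E&0&3\\
(3,3+i)&V-\Gamma-B_i-E&0&2\\
(3+i,13)&\Gamma+B_i-E&0&2\\
\hline
(1,2),\ (3,13)&V-2E&4&4\\
(1,13)&V+\Gamma-2E&4&5\\
\hline
(2,3)&\Gamma-V+2E&0&-3
\end{array}
\end{equation*}
The line bundles of the first group are acyclic by Lemma~\ref{lemma:lifts}, since $R\pi_*\cO_X(E)\cong\cO_S$.
Those of the second and the third groups are acyclic by Lemma~\ref{lemma:jets}(1) and~(2), respectively.
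The last one is Serre dual to $K_S+V-\Gamma-E$, which is acyclic by Lemma~\ref{lemma:jets}(1).
We have imposed finitely many nonempty open conditions on the blown up point, and they define $U$.
As $\rho(X)=11$, the collection is maximal.

The Hochschild homology of $X$ has total dimension~13.
Furthermore, $\mathrm{CH}_0(X)\cong\ZZ$ by~\cite{BKL}, so the rank, the determinant, and the Euler characteristic give an isomorphism
\begin{equation*}
\mathrm{K}_0(X)\cong\ZZ\oplus\Pic(X)\oplus\ZZ\cong\ZZ^{13}\oplus\ZZ/2\ZZ.
\end{equation*}
The last claim of the theorem follows by additivity of these invariants.
\end{proof}

\begin{remark}
The boundary components of the associated toric surface have squares $0,-4,-1,-2,\dots,-2,-1,-5$, with $-2$ repeated eight times.
Both $(-1)$-curves among them have the form $F-E$ with $F$ nonzero and isotropic.
So the conclusion of Lemma~\ref{lemma:weak} cannot be improved when $n=1$ and $\oK=0$.
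\end{remark}

\subsection{When blowing up creates a maximal collection}

We can now answer the question from the Introduction.

\begin{theorem}\label{theorem:criterion}
For a minimal surface $S$ the following conditions are equivalent:
\begin{enumerate}
\item $S$ has no exceptional collection of line bundles of maximal length, but some surface birational to $S$ has one;
\item $S$ is an Enriques surface.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume~(1).
Then $p_g(S)=q(S)=0$.
If the Kodaira dimension were negative, $S$ would be $\PP^2$ or a Hirzebruch surface, and these have full exceptional collections of line bundles.
Positive Kodaira dimension is excluded by Theorem~\ref{theorem:descent}, since in this case every surface birational to $S$ has $S$ as its minimal model.
So the Kodaira dimension is zero and $S$ is an Enriques surface.

Conversely, an Enriques surface has no maximal collection by Proposition~\ref{proposition:toric}, since the canonical class of a toric surface is not zero.
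Its blowup at a general point has one by Theorem~\ref{theorem:enriques}.
\end{proof}

\begin{thebibliography}{BHPV}

\bibitem[AO]{AO}
V.~Alexeev, D.~Orlov, \emph{Derived categories of Burniat surfaces and exceptional collections}, Math. Ann. \textbf{357} (2013), 743--759.

\bibitem[BHPV]{BHPV}
W.~Barth, K.~Hulek, C.~Peters, A.~Van de Ven, \emph{Compact complex surfaces}, 2nd ed., Springer, 2004.

\bibitem[BKL]{BKL}
S.~Bloch, A.~Kas, D.~Lieberman, \emph{Zero cycles on surfaces with $p_g=0$}, Compositio Math. \textbf{33} (1976), 135--145.

\bibitem[BBKS]{BBKS}
C.~B\"ohning, H.-C.~Graf von Bothmer, L.~Katzarkov, P.~Sosna, \emph{Determinantal Barlow surfaces and phantom categories}, J. Eur. Math. Soc. \textbf{17} (2015), 1569--1592.

\bibitem[BBS]{BBS}
C.~B\"ohning, H.-C.~Graf von Bothmer, P.~Sosna, \emph{On the derived category of the classical Godeaux surface}, Adv. Math. \textbf{243} (2013), 203--231.

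\bibitem[C]{C}
Y.~Cho, \emph{On derived categories of nonminimal Enriques surfaces}, arXiv:1612.09406.

\bibitem[CL]{CL}
Y.~Cho, Y.~Lee, \emph{Exceptional collections on Dolgachev surfaces associated with degenerations}, Adv. Math. \textbf{324} (2018), 394--436.

\bibitem[dTV]{dTVdB}
L.~de Thanhoffer de Volcsey, M.~Van den Bergh, \emph{On an analogue of the Markov equation for exceptional collections of length~$4$}, arXiv:1607.04246.

\bibitem[EL]{EL}
A.~Elagin, V.~Lunts, \emph{On full exceptional collections of line bundles on del Pezzo surfaces}, Mosc. Math. J. \textbf{16} (2016), 691--709.

\bibitem[F]{F}
W.~Fulton, \emph{Introduction to toric varieties}, Princeton University Press, 1993.

\bibitem[GS]{GS}
S.~Galkin, E.~Shinder, \emph{Exceptional collections of line bundles on the Beauville surface}, Adv. Math. \textbf{244} (2013), 1033--1050.

\bibitem[HP]{HP}
L.~Hille, M.~Perling, \emph{Exceptional sequences of invertible sheaves on rational surfaces}, Compos. Math. \textbf{147} (2011), 1230--1280.

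\bibitem[Ka]{Ka}
V.~Kac, \emph{Infinite dimensional Lie algebras}, 3rd ed., Cambridge University Press, 1990.

\bibitem[Kr]{Kr}
J.~Krah, \emph{A phantom on a rational surface}, Invent. Math. \textbf{235} (2024), 1009--1018.

\bibitem[Ku]{Ku}
A.~Kuznetsov, \emph{Exceptional collections in surface-like categories}, Sb. Math. \textbf{208} (2017), 1368--1394.

\bibitem[LZ]{LZ}
X.~Lin, S.~Zhang, \emph{Orlov's rationality conjecture for surfaces}, arXiv:2609.21807.

\bibitem[MXY]{MXY}
S.~Ma, Y.~Xiong, S.~Yang, \emph{Echoes of phantoms on rational surfaces}, arXiv:2608.11796.

\bibitem[O]{O}
D.~Orlov, \emph{Projective bundles, monoidal transformations, and derived categories of coherent sheaves}, Russian Acad. Sci. Izv. Math. \textbf{41} (1993), 133--141.

\bibitem[P]{P}
M.~Perling, \emph{Combinatorial aspects of exceptional sequences on \textup{(}rational\textup{)} surfaces}, Math. Z. \textbf{288} (2018), 243--286.

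\bibitem[V]{V}
C.~Vial, \emph{Exceptional collections, and the N\'eron--Severi lattice for surfaces}, Adv. Math. \textbf{305} (2017), 895--934.

\end{thebibliography}

\end{document}
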